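# A short proof that unsuperstable theories lie above classifiable theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\kappa=\kappa^{<\kappa}=\lambda^+$ with $\lambda^{\aleph_0}=\lambda$. Moreno proved that, for models of size $\kappa$, the isomorphism relation of any classifiable theory lies strictly below that of any unsuperstable theory under Borel reducibility. We give a short proof. We index Ehrenfeucht–Mostowski models by sequences from an ordered abelian group, and all the isomorphisms we need come from translations. This removes the colourable linear orders, the coloured trees, the transfinite back-and-forth, and the appeal to Shelah's non-isomorphism theorem.

## 1. Introduction

Throughout, $\kappa$ is an uncountable cardinal satisfying the standing assumption of [8]:

$$\kappa^{<\kappa}=\kappa\quad\text{and}\quad|\gamma|^{\aleph_0}<\kappa\ \text{ for all }\gamma<\kappa. \tag{$*$}$$

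In particular $\kappa$ is regular and $\kappa>2^{\aleph_0}$. Theories are complete and first order, in countable relational vocabularies. *Classifiable* means superstable without DOP and without OTOP.

The spaces $\kappa^\kappa$ and $2^\kappa=\mathcal P(\kappa)$ carry the bounded topology, and Borel means $\kappa$-Borel. A structure with universe $\kappa$ is coded in the usual way, with one coordinate for each atomic statement. We write $A\cong_TB$ if $A$ and $B$ are isomorphic models of $T$, or if neither is a model of $T$. Continuous and Borel reducibility are written $\le_c$ and $\le_B$.

Let $E=\{\delta<\kappa:\operatorname{cf}\delta=\omega\}$. For $S,S'\subseteq\kappa$, write $S=_\omega S'$ if $(S\mathbin\triangle S')\cap E$ is nonstationary.

We reprove the following results of Moreno [8, Theorem 4.9; Theorem A and Corollary 4.12].

**Theorem 1.** *If $T$ is unsuperstable, then ${=_\omega}\le_c{\cong_T}$.*

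**Theorem 2.** *Suppose $\kappa=\kappa^{<\kappa}=\lambda^+$ and $\lambda^{\aleph_0}=\lambda$. If $T_1$ is classifiable and $T_2$ is unsuperstable, then ${\cong_{T_1}}\le_c{\cong_{T_2}}$ and ${\cong_{T_2}}\not\le_B{\cong_{T_1}}$.*

### Previous work

For stable unsuperstable theories, Theorem 1 is due to Friedman, Hyttinen and Kulikov [4, Theorem 86], and Theorem 2 to Hyttinen, Kulikov and Moreno [7]. In general Theorem 2 follows quickly from Theorem 1. Moreno's proof of Theorem 1 has four components:

1. A linear order is built by a recursion of length $\kappa$ and shown to be stable, nice and $\kappa$-colourable.
2. The coloured trees of Hyttinen and Kulikov [6] are imported, together with their isomorphism theorem.
3. These are merged into ordered coloured trees, which are compared by a back-and-forth of length $\kappa$.
4. Shelah's non-isomorphism theorem for stable, locally nice trees [9, Theorem 2.4] is applied.

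Moreno [12] later covered all non-classifiable $T_2$, under stronger cardinal arithmetic. Feldman and Moreno [1] obtained related reductions at inaccessible cardinals. Both papers extend the same construction, and I know of no simpler earlier proof.

### What is new

The new contribution is the proof of Theorem 1 in Sections 2–5. It uses none of the four components. Its only quoted input is the classical existence of tree indiscernibles (Fact 3), which [8] also uses.

The main idea is to take the order on the successors of a node to be an ordered group. Any choice of one translation at each node then gives an automorphism of the ordered tree. The right translations can be chosen by a recursion of length $\omega$.

Two ideas are borrowed. Coding a stationary set by branches, and recovering it by finding two nodes that an isomorphism cannot tell apart, goes back to Shelah [10, Chapter VIII, §2]. Listing all small configurations cofinally often comes from [6].

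Theorem 2 also needs two known facts about classifiable theories, which [8] quotes. For completeness, the appendix derives them from Shelah's structure theorem.

## 2. The trees and the models

Let $G=\bigoplus_{\alpha<\kappa}\mathbb Ze_\alpha$. Call a nonzero element positive if its nonzero coefficient of least index is positive. This makes $G$ a linearly ordered abelian group. Let $G_\alpha$ be the subgroup generated by $\{e_\beta:\beta<\alpha\}$, and let $\pi_\alpha:G\to G_\alpha$ be the coordinate projection.

A *node* is an element of $G^{\le\omega}$. Its *rank* $\operatorname{rk}\eta$ is the least $\alpha<\kappa$ such that all entries of $\eta$ lie in $G_\alpha$. A finite node has rank $0$ or a successor ordinal. By $(*)$, $|G_\alpha^{\le\omega}|<\kappa$ for each $\alpha<\kappa$.

Since $\kappa^{<\kappa}=\kappa$, we can fix a list $(Z_j)_{j<\kappa}$ of all subsets of $G^\omega$ of size less than $\kappa$, each occurring $\kappa$ times.

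**Definition.** For $S\subseteq\kappa$, the tree $I_S$ consists of all finite nodes and those $\eta\in G^\omega$ such that either

- $\operatorname{rk}\eta$ is a limit ordinal and belongs to $S$; or
- $\operatorname{rk}\eta=j+1$ and $\pi_j\circ\eta\in Z_j$.

Write $\nu\wedge\mu$ for the longest common initial segment of two nodes. Write $<$ for the lexicographic order, in which a node precedes its proper extensions. The *pattern* of a pair $(\nu,\mu)$ records the lengths of $\nu$, $\mu$ and $\nu\wedge\mu$, and whether $\nu<\mu$. The pattern of a finite tuple of nodes is the array of patterns of its pairs.

There are only countably many patterns. The pattern of a tuple determines its quantifier-free type in the usual language of ordered trees, with initial segment, meet, order and levels. So Shelah's construction, applied to the full tree $G^{\le\omega}$, gives the following.

**Fact 3** ([10, Chapter VII, §3]; stated in [9, Theorem 1.3]). *Let $T$ be unsuperstable. There are a model $M\models T$, an expansion $N$ of $M$ with Skolem functions in a countable vocabulary, finite tuples $a_\eta$ in $M$ for $\eta\in G^{\le\omega}$, and formulas $\varphi_n$ $(n<\omega)$ in the vocabulary of $T$, such that:*

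*(a) For a finite tuple of nodes $\bar\eta$, the type in $N$ of the concatenation $a_{\bar\eta}$ depends only on the pattern of $\bar\eta$.*

*(b) For $\eta\in G^\omega$ and $s\in G^n$, we have $M\models\varphi_n(a_\eta,a_s)$ if and only if $s=\eta{\restriction}n$.*

Fix $T$ and these objects. Let $M_S$ be the substructure of $N$ generated by the tuples $a_\eta$ with $\eta\in I_S$, reduced to the vocabulary of $T$. Then $M_S\prec M$. Also $|M_S|=\kappa$, because $|I_S|=\kappa$ and the tuples $a_s$ for $s\in G^1$ are distinct by (b).

We show that $S\mapsto M_S$ is the required reduction.

## 3. Equivalent sets give isomorphic models

For $\xi\in G^\omega$, let $\xi+e_j$ be the result of adding $e_j$ to every entry.

**Lemma 4.** *Let $S,S'\subseteq\kappa$, let $\gamma<\kappa$, and let $s,t\in G_\gamma^{<\omega}$. There is $j<\kappa$ such that for all $\xi\in G_\gamma^\omega$,*
$$s^\frown\xi\in I_S\iff t^\frown(\xi+e_j)\in I_{S'}.$$

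*Proof.* Choose $j\ge\gamma$ with
$$Z_j=\{t^\frown\xi:\ \xi\in G_\gamma^\omega,\ s^\frown\xi\in I_S\}.$$
For $\xi\in G_\gamma^\omega$, the node $t^\frown(\xi+e_j)$ has rank $j+1$, and its image under $\pi_j$ is $t^\frown\xi$. So it belongs to $I_{S'}$ exactly when $t^\frown\xi\in Z_j$. ∎

**Proposition 5.** *If $S=_\omega S'$, then $M_S\cong M_{S'}$.*

*Proof.* Any function $v:G^{<\omega}\to G$ defines a length-preserving map $h$ on nodes by
$$h(\eta)(n)=\eta(n)+v(\eta{\restriction}n).\tag{1}$$
This map is a bijection, since (1) can be solved recursively for $\eta$. It preserves patterns, since translations preserve the order of $G$. If $h[I_S]=I_{S'}$, then by Fact 3(a) the rule $\tau(a_{\bar\eta})\mapsto\tau(a_{h(\bar\eta)})$, for terms $\tau$, is a well-defined isomorphism $M_S\to M_{S'}$. So it suffices to find $h$ of the form (1) such that
$$\eta\in I_S\iff h(\eta)\in I_{S'}\qquad\text{for all }\eta\in G^\omega.\tag{2}$$

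Fix a club $C$ such that $S$ and $S'$ agree on $C\cap E$. Given $\eta\in G^\omega$, we compute $\zeta=h(\eta)$ entry by entry, in phases $k=0,1,2,\dots$.

At the start of phase $k$ we have read $s=\eta{\restriction}m$ and written $t=\zeta{\restriction}m$, for some $m<\omega$. Initially $m=0$. Let $\gamma_k$ be the least element of $C$ with $s,t\in G_{\gamma_k}^{<\omega}$.

- **If $k$ is even,** take the least $j$ given by Lemma 4 for $S,S',\gamma_k,s,t$. Put $\zeta(n)=\eta(n)+e_j$ for $n=m,m+1,\dots$. End the phase just after the first such $n$ with $\eta(n)\notin G_{\gamma_k}$.
- **If $k$ is odd,** take the least $j$ given by Lemma 4 for $S',S,\gamma_k,t,s$. Put $\zeta(n)=\eta(n)-e_j$ for $n=m,m+1,\dots$. End the phase just after the first such $n$ with $\zeta(n)\notin G_{\gamma_k}$.

The translation applied to $\eta(n)$ is fixed before $\eta(n)$ is read. It therefore depends only on $\eta{\restriction}n$, and $h$ has the form (1). We check (2).

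Suppose some phase $k$ never ends. If $k$ is even, then $\eta=s^\frown\xi$ and $\zeta=t^\frown(\xi+e_j)$ for some $\xi\in G_{\gamma_k}^\omega$. If $k$ is odd, then $\zeta=t^\frown\xi$ and $\eta=s^\frown(\xi+e_j)$ for some such $\xi$. In both cases (2) holds by the choice of $j$.

Suppose every phase ends. Then $\gamma_0<\gamma_1<\cdots$, so $\delta=\sup_k\gamma_k$ lies in $C\cap E$. Every entry of $\eta$ and of $\zeta$ lies in some $G_{\gamma_k}$. Moreover $\operatorname{rk}\eta>\gamma_k$ for even $k$, and $\operatorname{rk}\zeta>\gamma_k$ for odd $k$. Hence $\operatorname{rk}\eta=\operatorname{rk}\zeta=\delta$, and
$$\eta\in I_S\iff\delta\in S\iff\delta\in S'\iff\zeta\in I_{S'}.$$
This proves (2). ∎

## 4. Isomorphic models give equivalent sets

**Lemma 6.** *Let $\delta<\kappa$ be a limit ordinal, and let $\mu$ be a node with $\operatorname{rk}\mu\ne\delta$. There is a node $\mu^*$ of rank less than $\delta$ such that, as $\nu$ ranges over nodes of rank less than $\delta$, the pattern of $(\nu,\mu^*)$ determines the pattern of $(\nu,\mu)$.*

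*Proof.* If $\operatorname{rk}\mu<\delta$, take $\mu^*=\mu$. Otherwise let $x=\mu(k)$ be the first entry outside $G_\delta$. Put $y=\pi_\delta(x)$ and $\mu^*=(\mu{\restriction}k)^\frown\langle y\rangle$. This is a finite node with entries in $G_\delta$, so its rank is less than $\delta$.

Let $\operatorname{rk}\nu<\delta$. The pattern of $(\nu,\mu^*)$ tells us whether $\nu$ extends $\mu^*$. If it does, then $\nu\wedge\mu=\mu{\restriction}k$, and $\nu<\mu$ if and only if $y<x$.

Suppose it does not. For every $z\in G_\delta\setminus\{y\}$ we have $\pi_\delta(x-z)=y-z\ne0$. So $x-z$ and $y-z$ are nonzero and have the same sign. It follows that $\nu\wedge\mu=\nu\wedge\mu^*$, and that $\nu<\mu$ if and only if $\nu<\mu^*$. ∎

**Proposition 7.** *If $M_S\cong M_{S'}$, then $S=_\omega S'$.*

*Proof.* Let $F:M_S\to M_{S'}$ be an isomorphism. By symmetry, it suffices to show that $E\cap(S\setminus S')$ is nonstationary. For each finite node $s$, write
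$$F(a_s)=\tau_s(a_{\bar\nu_s}),$$
where $\tau_s$ is a finite tuple of terms and $\bar\nu_s$ is a finite tuple of nodes.

For a finite tuple of nodes $\bar\rho$, define a function on finite nodes by
$$c_{\bar\rho}(s)=\bigl(\text{length of }s,\ \ \tau_s,\ \ \text{pattern of }\bar\nu_s{}^\frown\bar\rho\bigr).$$
It takes only countably many values. So there is $\beta(\bar\rho)<\kappa$ such that each of its values is taken at a node of rank at most $\beta(\bar\rho)$.

Since $|G_\alpha^{\le\omega}|<\kappa$ for all $\alpha<\kappa$, there is a club $D$ of limit ordinals $\delta$ with these two properties:

(i) If $s$ is a finite node of rank less than $\delta$, then all nodes of $\bar\nu_s$ have rank less than $\delta$.

(ii) If all nodes of $\bar\rho$ have rank less than $\delta$, then $\beta(\bar\rho)<\delta$.

Suppose for a contradiction that $\delta\in D\cap E\cap(S\setminus S')$. Choose an increasing sequence $(\delta_n)_{n<\omega}$ cofinal in $\delta$, and let $\eta=(e_{\delta_n})_{n<\omega}$. This node has rank $\delta$, so it belongs to $I_S$. Write
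$$F(a_\eta)=\tau(a_{\bar\mu}),$$
with $\bar\mu$ a finite tuple from $I_{S'}$. Since $\delta\notin S'$, no node of $I_{S'}$ has rank $\delta$. Apply Lemma 6 to each node of $\bar\mu$ to obtain a tuple $\bar\mu^*$. By (ii), $\beta(\bar\mu^*)<\delta$.

Choose $n$ so large that $s=\eta{\restriction}n$ has rank greater than $\beta(\bar\mu^*)$. There is a finite node $t$ of rank at most $\beta(\bar\mu^*)$ with $c_{\bar\mu^*}(t)=c_{\bar\mu^*}(s)$. Thus $t\in G^n$, $t\ne s$ and $\tau_t=\tau_s$, and the tuples $\bar\nu_s{}^\frown\bar\mu^*$ and $\bar\nu_t{}^\frown\bar\mu^*$ have the same pattern.

Both $s$ and $t$ have rank less than $\delta$. By (i) and Lemma 6, the tuples $\bar\nu_s{}^\frown\bar\mu$ and $\bar\nu_t{}^\frown\bar\mu$ also have the same pattern. Fact 3(a) now gives
$$M\models\varphi_n(F(a_\eta),F(a_s))\leftrightarrow\varphi_n(F(a_\eta),F(a_t)).$$
Since $F$ is an isomorphism between elementary submodels of $M$,
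$$M\models\varphi_n(a_\eta,a_s)\leftrightarrow\varphi_n(a_\eta,a_t).$$
This contradicts Fact 3(b), because $s=\eta{\restriction}n\ne t$. ∎

## 5. Proofs of the theorems

*Proof of Theorem 1.* By Propositions 5 and 7, it remains to code $M_S$ continuously in $S$.

Let $M_{S,\alpha}\subseteq M_S$ be the set generated in $N$ by the $a_\eta$ with $\eta\in I_S$ and $\operatorname{rk}\eta<\alpha$. It has size less than $\kappa$ and depends only on $S\cap\alpha$.

Fix a well-order of $M$. Order the elements $x\in M_S$ by the least $\alpha$ with $x\in M_{S,\alpha}$, breaking ties by the fixed well-order. The sets $M_{S,\alpha}$ are initial segments that exhaust $M_S$, so the order type is $\kappa$. Use this enumeration to copy $M_S$ onto $\kappa$, and code the copy by the characteristic function of its atomic diagram.

Any fewer than $\kappa$ coordinates of this code concern only elements of a single $M_{S,\alpha}$. If $S'\cap\alpha=S\cap\alpha$, then $M_{S',\alpha}$ is the same subset of $M$, enumerated in the same way. So these coordinates have the same values for $S'$ as for $S$. Hence the reduction is continuous. ∎

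For Theorem 2 we use the following known facts, proved in the appendix.

**Proposition 8.** *Let $T$ be classifiable.*

*(a) [7, Lemma 2] If $\diamondsuit(E)$ holds, then ${\cong_T}\le_c{=_\omega}$.*

*(b) [4, Theorem 77] ${=_\omega}\not\le_B{\cong_T}$.*

*Proof of Theorem 2.* The hypotheses imply $(*)$, $2^\lambda=\lambda^+$ and $\operatorname{cf}\lambda>\omega$. Shelah [11] proved that if $\lambda$ is uncountable and $2^\lambda=\lambda^+$, then diamond holds on every stationary subset of $\{\delta<\lambda^+:\operatorname{cf}\delta\ne\operatorname{cf}\lambda\}$. So $\diamondsuit(E)$ holds. Proposition 8(a) and Theorem 1 give
$${\cong_{T_1}}\ \le_c\ {=_\omega}\ \le_c\ {\cong_{T_2}}.$$
If ${\cong_{T_2}}\le_B{\cong_{T_1}}$, then ${=_\omega}\le_B{\cong_{T_1}}$, contrary to Proposition 8(b). ∎

**Remark.** Theorem 1 also covers strongly inaccessible $\kappa$, so Theorem B of [8] follows just as it does there. Fernandes, Moreno and Rinot ([2, Theorem C] and [3, Lemma 4.10 and Proposition 4.14]) give a $<\kappa$-closed, $\kappa^+$-cc forcing extension in which $=_\omega$ is $\Sigma^1_1$-complete. Such a forcing preserves $(*)$. By Theorem 1, in that extension $\cong_T$ is $\Sigma^1_1$-complete for every unsuperstable $T$.

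## Appendix. Proof of Proposition 8

Neither statement is new. The proof of (a) follows [7]. The proof of (b) uses the argument of Halko and Shelah [5] that the club filter lacks the Baire property.

Say that a partial map $p$ *covers* $\alpha$ if $\alpha\subseteq\operatorname{dom}p\cap\operatorname{ran}p$. For structures $A,B$ on $\kappa$, consider the following game. In round $n<\omega$, player I chooses $\alpha_n<\kappa$. Player II chooses a partial isomorphism from $A$ to $B$, of size less than $\kappa$, that covers $\alpha_n$ and extends her earlier moves. She wins if she can always move.

The game is closed, hence determined. If II has a winning strategy, then $A$ and $B$ are $L_{\infty\kappa}$-equivalent. Shelah's structure theorem [10, Chapter XIII, §1] says that $L_{\infty\kappa}$-equivalent models of a classifiable theory, of size $\kappa>2^{\aleph_0}$, are isomorphic. Consequently:

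$(\dagger)$ *If one of $A,B$ is a model of $T$ and II has a winning strategy, then $A\cong B$.*

### Proof of (a)

Write $H(\kappa)$ as the union of a continuous increasing chain $(H_\delta)_{\delta<\kappa}$ of elementary submodels of size less than $\kappa$. Let $C$ be the club of $\delta$ with $H_\delta\cap\kappa=\delta$.

For $\delta\in C$, let $\Gamma_\delta$ be the set of permutations $f$ of $\delta$ such that $f{\restriction}\alpha$ and $f^{-1}{\restriction}\alpha$ belong to $H_\delta$ for all $\alpha<\delta$. This is a group. Indeed, if $f,g\in\Gamma_\delta$ and $\alpha<\delta$, then by elementarity $f[\alpha]\subseteq\beta$ for some $\beta<\delta$, and $(g\circ f){\restriction}\alpha=(g{\restriction}\beta)\circ(f{\restriction}\alpha)\in H_\delta$. So isomorphism by a member of $\Gamma_\delta$ is an equivalence relation $\approx_\delta$ on structures with universe $\delta$. It has two properties.

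1. *If $A\cong B$, then $A{\restriction}\delta\approx_\delta B{\restriction}\delta$ for club many $\delta$.* An isomorphism restricts to a member of $\Gamma_\delta$ for club many $\delta$.

2. *If $A\models T$ and $A\not\cong B$, then $A{\restriction}\delta\not\approx_\delta B{\restriction}\delta$ for club many $\delta$.* By $(\dagger)$, player I has a winning strategy $\sigma$. For club many $\delta\in C$, it answers every finite sequence of moves from $H_\delta$ with an ordinal below $\delta$. For such $\delta$, an isomorphism $f\in\Gamma_\delta$ from $A{\restriction}\delta$ to $B{\restriction}\delta$ would let II defeat $\sigma$ by always playing $f{\restriction}\beta$ for a large enough $\beta<\delta$.

By $\diamondsuit(E)$, choose structures $D_\delta$ on $\delta$, for $\delta\in E$, such that $\{\delta\in E:A{\restriction}\delta=D_\delta\}$ is stationary for every $A$. Put
$$R(A)=\{\delta\in C\cap E:\ A{\restriction}\delta\models T\text{ and }A{\restriction}\delta\approx_\delta D_\delta\}.$$
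This map is continuous, since $A{\restriction}\delta$ decides whether $\delta\in R(A)$.

Recall that $A{\restriction}\delta\prec A$ for club many $\delta$. So $R$ sends non-models of $T$ to nonstationary sets. By property 1, it sends isomorphic structures to $=_\omega$-equivalent sets. Finally, suppose $A\models T$ and $A\not\cong B$. By property 2, all but nonstationarily many $\delta\in E$ with $A{\restriction}\delta=D_\delta$ lie in $R(A)\setminus R(B)$. So $R(A)\ne_\omega R(B)$, and $R$ is a reduction. ∎

### Proof of (b)

Call a set *meagre* if it is a union of $\kappa$ nowhere dense sets. A set has the *Baire property* if it differs from an open set by a meagre set. As in the classical case, Borel sets have the Baire property.

*Every $=_\omega$-class is nonmeagre in every basic open set.* Take $x\in2^\kappa$, $u_0\in2^{<\kappa}$, and dense open sets $U_i$ for $i<\kappa$. Build a continuous increasing chain $(u_i)_{i<\kappa}$ in $2^{<\kappa}$ as follows. To obtain $u_{i+1}$, first append the bit $x(\operatorname{dom}u_i)$ to $u_i$, and then extend so that the resulting basic open set lies in $U_i$. The union of the chain extends $u_0$, lies in every $U_i$, and agrees with $x$ on the club $\{\operatorname{dom}u_i:i<\kappa\}$.

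Since there are at least two classes, it follows that no class has the Baire property.

Now suppose $F$ is a Borel reduction of $=_\omega$ to $\cong_T$. At most one class is sent to non-models, so fix $S_0$ with $B=F(S_0)\models T$. The class of $S_0$ is $X=\{S:F(S)\cong B\}$. We show that $X$ has the Baire property, a contradiction.

Let $p,q$ range over the $\kappa$ partial injections from $\kappa$ to $\kappa$ of size less than $\kappa$. Define Borel sets $X_p^\xi$ for $\xi<\kappa^+$, taking intersections at limits, by
$$X_p^0=\{S:\ p\text{ is a partial isomorphism from }F(S)\text{ to }B\},$$
$$X_p^{\xi+1}=X_p^\xi\ \cap\ \bigcap_{\alpha<\kappa}\ \bigcup\{X_q^\xi:\ q\supseteq p,\ q\text{ covers }\alpha\}.$$
Induction on $\xi$ shows that $S\in X_p^\xi$ whenever $p$ extends to an isomorphism $F(S)\to B$. In particular $X\subseteq X_\emptyset^\xi$ for all $\xi$.

A disjoint family of nonmeagre Borel sets has size at most $\kappa$. This is because each member is comeagre in some basic open set, and no two are comeagre in the same one. Hence, for each $p$, at most $\kappa$ of the sets $X_p^\xi\setminus X_p^{\xi+1}$ are nonmeagre. So for some $\xi<\kappa^+$ the set
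$$Y=\bigcup_p\,(X_p^\xi\setminus X_p^{\xi+1})$$
is meagre.

If $S\in X_\emptyset^\xi\setminus Y$, then II wins the game on $F(S)$ and $B$ by always choosing $p$ with $S\in X_p^\xi$. By $(\dagger)$, $S\in X$. Thus $X$ differs from the Borel set $X_\emptyset^\xi$ by a meagre set, and so has the Baire property. ∎

## References

[1] I. Feldman and M. Moreno, *Fodor space in generalized descriptive set theory*, arXiv:2603.09510 (2026).

[2] G. Fernandes, M. Moreno and A. Rinot, *Inclusion modulo nonstationary*, Monatsh. Math. 192 (2020), 827–851.

[3] G. Fernandes, M. Moreno and A. Rinot, *Fake reflection*, Israel J. Math. (2021), doi:10.1007/s11856-021-2213-2.

[4] S.-D. Friedman, T. Hyttinen and V. Kulikov, *Generalized descriptive set theory and classification theory*, Mem. Amer. Math. Soc. 230 (2014), no. 1081.

[5] A. Halko and S. Shelah, *On strong measure zero subsets of ${}^\kappa2$*, Fund. Math. 170 (2001), 219–229.

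[6] T. Hyttinen and V. Kulikov, *On $\Sigma^1_1$-complete equivalence relations on the generalized Baire space*, Math. Log. Quart. 61 (2015), 66–81.

[7] T. Hyttinen, V. Kulikov and M. Moreno, *A generalized Borel-reducibility counterpart of Shelah's main gap theorem*, Arch. Math. Logic 56 (2017), 175–185.

[8] M. Moreno, *On unsuperstable theories in GDST*, J. Symb. Log. 89 (2024), 1720–1746. Numbering follows arXiv:2203.14292.

[9] S. Shelah, *Existence of many $L_{\infty,\lambda}$-equivalent, non-isomorphic models of $T$ of power $\lambda$*, Ann. Pure Appl. Logic 34 (1987), 291–310.

[10] S. Shelah, *Classification Theory*, 2nd ed., North-Holland, 1990.

[11] S. Shelah, *Diamonds*, Proc. Amer. Math. Soc. 138 (2010), 2151–2161.

[12] M. Moreno, *Shelah's Main Gap and the generalized Borel reducibility*, arXiv:2308.07510.
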